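# Matter waves with arbitrary trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free particle has a constant, subluminal velocity expectation value, but the place where it is most likely to be found obeys neither restriction. Free Dirac wavefunctions are known whose peak moves at any constant velocity, approximately and for a limited time. Here, we prove that the peak can follow an arbitrary three-dimensional trajectory exactly and for all time. For every trajectory with bounded velocity, acceleration, and jerk, there is a normalized, positive-energy solution of the free Dirac equation whose probability density has its unique global maximum on that trajectory at every instant. The trajectory may bend, reverse, and cross the speed of light any number of times. Up to a uniformly small error, the profile of the peak depends only on its instantaneous velocity. The height must fade: prescribed heights can be sustained on successive unit time intervals if and only if they are summable.

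---

The Dirac equation [1] leaves a free particle little freedom in its average motion. The velocity expectation value of a positive-energy state is constant and smaller than the speed of light, and probability never flows outside the light cone [2]. A localized probe, however, responds to the local probability density. The maximum of this density is an interference feature, to which neither the law of inertia nor the speed limit need apply. This raises the question of which motions of the maximum are possible, and for how long.

Much of the intuition for this question comes from optics. Space–time wavepackets and flying-focus pulses have intensity peaks with tunable velocities [3,4], which can be made to vary along the propagation axis [5,6]. Paraxial beams can bend along chosen curves [7], and more general pulses can be assembled from components that focus at different places and times [8]. These designs control the peak approximately and over a finite range. In mathematics, the closest result concerns parabolic equations, for which a *local* maximum can follow any curve for all time up to a prescribed small error [9].

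For matter waves, shaped Dirac wavefunctions can accelerate along special trajectories without a force [10], and suitably designed external fields can carry a spinor along a chosen planar path [11]. Palastro *et al.* [12] showed that the momentum correlation $E=\boldsymbol v\cdot\boldsymbol p+\kappa$ gives a free Dirac particle a peak with any constant velocity $\boldsymbol v$, including a superluminal one. This construction has since been extended to particles in electromagnetic plane waves [13], and nonrelativistic versions have been given spin textures [14]. In the normalizable examples of Refs. [12,13], the peak motion is derived in the paraxial and narrowband approximations and lasts only until the peak has crossed a slower envelope.

Here, we show that the *global* maximum of a normalized free wavefunction can follow a prescribed three-dimensional trajectory *exactly* and *for all time*. We also determine which peak heights can be sustained. The starting point is a superposition of foci placed along the trajectory, a device used in optical design [7,8] and in counterexamples to space–time estimates for waves [15]. Two further ingredients give the result. The momenta are restricted so that waves leaving one focus never build up a competing peak. A convergent series of corrections at higher momenta then removes the remaining error in the position of the maximum.

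In units with $\hbar=c=m=1$, the free Dirac equation reads

$$
i\partial_t\psi=H\psi,\qquad H=-i\boldsymbol\alpha\cdot\nabla+\beta, \tag{1}
$$

with $\boldsymbol\alpha$ and $\beta$ in the standard representation. The probability density is $\rho=\psi^\dagger\psi$. Only the positive-energy plane waves

$$
\begin{pmatrix}\zeta\\ \dfrac{\boldsymbol\sigma\cdot\boldsymbol p}{E+1}\,\zeta\end{pmatrix}e^{-iEt+i\boldsymbol p\cdot\boldsymbol x},\qquad E=(1+\boldsymbol p^2)^{1/2}, \tag{2}
$$

will be used, where $\zeta$ is any two-spinor. Throughout, $\chi=(1,0)^{\mathsf T}$ and $e=(1,0,0,0)^{\mathsf T}$.

Two functions are prescribed. The first is a trajectory $\boldsymbol X(t)$ of class $C^3$ on the whole time axis. Its velocity $\boldsymbol v=\dot{\boldsymbol X}$ and the derivatives $\dot{\boldsymbol v}$ and $\ddot{\boldsymbol v}$ must be bounded, but $V=\sup|\boldsymbol v|$ may have any value. Every $C^3$ trajectory on a closed, finite time interval extends to one of this kind.

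The second is a positive, square-integrable envelope $a(t)$ of class $C^2$ that satisfies

$$
|\dot a|+|\ddot a|\le Ca,\qquad \int\frac{a(s)\,ds}{(1+|t-s|)^{9/8}}\le Ca(t). \tag{3}
$$

Examples are $a=(1+t^2)^{-\gamma/2}$ with $1/2<\gamma\le 9/8$, as follows by splitting the integral at $|s|=|t|/2$. These examples may be changed on any finite interval, for instance to make $a$ constant there. The conditions imply that $a$ is bounded, that it changes by a bounded factor over a unit interval, and that $a(s)\le Ca(t)(1+|t-s|)^{9/8}$.

To specify the shape of the peak, fix a smooth, even function $w_0\ge0$ supported in $[-\tfrac12,\tfrac12]$, with $w_0(0)>0$. For a unit vector $\boldsymbol n$, define

$$
w=\frac{w_0(\boldsymbol v\cdot\boldsymbol n)}{\int w_0(\boldsymbol v\cdot\boldsymbol n')\,d\boldsymbol n'},\qquad \boldsymbol Q=\frac{\boldsymbol n}{1-\boldsymbol v\cdot\boldsymbol n}, \tag{4}
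$$

where the integral is over the unit sphere. The profile is

$$
\Psi_{\boldsymbol v}(\boldsymbol y)=\int d\boldsymbol n\;w\begin{pmatrix}\chi\\ \boldsymbol\sigma\cdot\boldsymbol n\,\chi\end{pmatrix}e^{i\boldsymbol Q\cdot\boldsymbol y}. \tag{5}
$$

The relation $|\boldsymbol Q|-\boldsymbol v\cdot\boldsymbol Q=1$ is the high-energy form of the correlation in Ref. [12]. The weight $w$ keeps only directions with $|\boldsymbol v\cdot\boldsymbol n|\le\frac12$. Such directions exist for every $\boldsymbol v$, so nothing singular happens at $|\boldsymbol v|=1$. At rest, $|\Psi_0|^2=j_0^2(|\boldsymbol y|)+j_1^2(|\boldsymbol y|)$ in terms of spherical Bessel functions.

The main result can now be stated. *For every such $\boldsymbol X$ and $a$, and every sufficiently large momentum scale $\lambda$, Eq. (1) has a normalized, positive-energy solution with $\langle H^6\rangle<\infty$ and the following two properties. First, at every real time $t$, the density has a unique global maximum, which lies exactly at $\boldsymbol X(t)$ and has a negative-definite Hessian. Second, uniformly in $t$ and $\boldsymbol x$,*

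$$
\rho(t,\boldsymbol x)=\mathcal N a^2(t)\Big\{\big|\Psi_{\boldsymbol v(t)}\big(\lambda[\boldsymbol x-\boldsymbol X(t)]\big)\big|^2+O(\lambda^{-1/8})\Big\}, \tag{6}
$$

*where*

$$
\frac1{\mathcal N}=\frac{8\pi^2}{\lambda^2}\int dt\,a^2\int d\boldsymbol n\,w^2(1-\boldsymbol v\cdot\boldsymbol n)^3. \tag{7}
$$

Below, $\eta=\lambda^{-1/8}$. Constants written as $C$ or implied by $O(\cdot)$ may depend on $\boldsymbol X$, $a$, and fixed cutoff functions, but not on $t$, $\boldsymbol x$, or any momentum scale.

The proof begins by showing that the profile has a single highest point. Equip two-spinor functions of $\boldsymbol n$ with the inner product $\langle\zeta,\zeta'\rangle=\int w\,\zeta^\dagger\zeta'\,d\boldsymbol n$. Let $U$ be the four-dimensional space of functions $\xi_1+\boldsymbol\sigma\cdot\boldsymbol n\,\xi_2$ with constant spinors $\xi_1,\xi_2$, and let $\Pi$ project onto its orthogonal complement. Because $w$ is even in $\boldsymbol n$, the two constant basis spinors and their products with $\boldsymbol\sigma\cdot\boldsymbol n$ form an orthonormal basis of $U$. The components of $\Psi_{\boldsymbol v}$ are the coefficients of $\chi e^{i\boldsymbol Q\cdot\boldsymbol y}$ along this basis. Hence $\Psi_{\boldsymbol v}(0)=e$ and

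$$
|\Psi_{\boldsymbol v}(\boldsymbol y)|^2=1-\big\langle\Pi\chi e^{i\boldsymbol Q\cdot\boldsymbol y},\Pi\chi e^{i\boldsymbol Q\cdot\boldsymbol y}\big\rangle. \tag{8}
$$

A scalar function times $\chi$ belongs to $U$ only if that function is constant where $w>0$. Indeed, the lower entry of $\xi_1+\boldsymbol\sigma\cdot\boldsymbol n\,\xi_2$ must vanish. Since $1,n_1,n_2,n_3$ are linearly independent on every open part of the sphere, this forces $\xi_2=0$. The same independence shows that $\boldsymbol Q\cdot\boldsymbol y$ is constant on an open set only for $\boldsymbol y=0$, even if $\boldsymbol y$ is complex. It follows that $|\Psi_{\boldsymbol v}(\boldsymbol y)|<1$ for real $\boldsymbol y\ne0$, and that the matrix $\Lambda_{il}=\langle\Pi Q_i\chi,\Pi Q_l\chi\rangle$ is positive definite. Expanding Eq. (8) gives

$$
|\Psi_{\boldsymbol v}(\boldsymbol y)|^2=1-\sum_{i,l}\Lambda_{il}y_iy_l+O(|\boldsymbol y|^3). \tag{9}
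$$

The same matrix provides three functions that will be used to steer the maximum. The spinors $\zeta_l=\sum_i(\Pi Q_i\chi)(\Lambda^{-1})_{il}$ depend smoothly on $\boldsymbol n$ and $\boldsymbol v$ on the support of $w$, and they satisfy

$$
\int w\begin{pmatrix}\zeta_l\\ \boldsymbol\sigma\cdot\boldsymbol n\,\zeta_l\end{pmatrix}d\boldsymbol n=0,\qquad \int w\,Q_i\,\chi^\dagger\zeta_l\,d\boldsymbol n=\delta_{il}. \tag{10}
$$

The next step is to superpose foci along the trajectory. For a momentum scale $\mu\ge\lambda$, write

$$
\boldsymbol p=\mu\boldsymbol q,\quad k=|\boldsymbol q|,\quad \boldsymbol n=\boldsymbol q/k,\quad \varepsilon=(k^2+\mu^{-2})^{1/2},\quad \omega=k-\boldsymbol v\cdot\boldsymbol q .
$$

An *amplitude* is a smooth function $W(\boldsymbol q,\boldsymbol v)$ that vanishes unless $\frac13\le k\le6$ and $|\boldsymbol v\cdot\boldsymbol n|\le\frac12$. Its derivatives must be bounded uniformly in $\mu$, and it must differ by $O(1/\mu)$ from a $\mu$-independent function $W^\infty$ of the same kind. For a scalar weight with $|f|\le a$, define

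$$
S_\mu[W,f](t,\boldsymbol x)=\mu\int ds\,f(s)K,\qquad K=\int d^3q\,W(\boldsymbol q,\boldsymbol v(s))\,e^{-i\varepsilon T+i\boldsymbol q\cdot\boldsymbol Z}, \tag{11}
$$

where $T=\mu(t-s)$ and $\boldsymbol Z=\mu[\boldsymbol x-\boldsymbol X(s)]$. Each $s$ contributes a free wavepacket that focuses at the event $(s,\boldsymbol X(s))$. The central estimate is that only foci with $r=|t-s|\le\mu^{-3/4}$ matter, wherever $\boldsymbol x$ may be.

To prove this, take $|T|\ge1$. If $|\boldsymbol Z|\le|T|/4$, the phase has a $k$ derivative of magnitude at least $|T|/4$, and two integrations by parts give $K=O(T^{-2})$. Otherwise, use $\hat{\boldsymbol Z}=\boldsymbol Z/|\boldsymbol Z|$ as the polar axis. The azimuthal integral of $W$ is smooth in the polar cosine, including at its endpoints. Two integrations by parts in that cosine give

$$
K=\frac{2\pi}{i|\boldsymbol Z|}(J_+-J_-)+O(T^{-2}),\qquad
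J_\pm=\int dk\,k\,W(\pm k\hat{\boldsymbol Z},\boldsymbol v(s))\,e^{-i\varepsilon T\pm ik|\boldsymbol Z|}. \tag{12}
$$

With $F_\pm(s)=t-s\mp|\boldsymbol x-\boldsymbol X(s)|$, the radial integrals obey

$$
|J_\pm|\le C\min\left\{1,\ \Big(\frac{\mu}{r}\Big)^{1/2},\ \frac{(1+r/\mu)^2}{(\mu F_\pm)^2}\right\}. \tag{13}
$$

The second bound is van der Corput's lemma [16], since the second $k$ derivative of the phase has magnitude comparable to $r/\mu$. For the third, write the phase as $-k\mu F_\pm-(\varepsilon-k)T$ and integrate by parts twice against the first term. All $k$ derivatives of the second term are $O(r/\mu)$. Equations (12) and (13) contain the familiar dispersive estimate (see, e.g., Ref. [17]),

$$
|K|\le C(1+\mu r)^{-1}(1+r/\mu)^{-1/2}, \tag{14}
$$

which does not use the restriction on $\boldsymbol v\cdot\boldsymbol n$. It makes Eq. (11) absolutely convergent. It also permits differentiation under the integral, because derivatives only multiply $W$ by polynomials in $\boldsymbol q$ and $\varepsilon$.

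The restriction on $\boldsymbol v\cdot\boldsymbol n$ now supplies the needed gain. Divide the region $r>\mu^{-3/4}$ into consecutive intervals $I$ of length $c_0\min(r,1)$, with $r$ evaluated at the end nearest $t$. Choose $c_0\le1$ so that $c_0V\le\frac18$ and $c_0(\sup|\dot{\boldsymbol v}|+8V^2)\le\frac14$.

The terms $J_\pm$ contribute on $I$ only if it contains a point where both $|\boldsymbol x-\boldsymbol X|>r/4$ and $|\boldsymbol v\cdot\hat{\boldsymbol Z}|\le\frac12$. At that point, $F_\pm'=-1\pm\boldsymbol v\cdot\hat{\boldsymbol Z}\le-\frac12$. Throughout $I$, one then has $|\boldsymbol x-\boldsymbol X|\ge r/8$ and $|F_\pm''|\le|\dot{\boldsymbol v}|+8V^2/r$. Therefore $F_\pm'\le-\frac14$ on all of $I$. In physical terms, every contributing part of the trajectory crosses the light cone of the observation point at a finite rate.

Changing variables from $s$ to $\mu F_\pm$ in the first and third bounds of Eq. (13) gives $\int_I\mu|J_\pm|\,ds\le C(1+r/\mu)$. Thus

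$$
\int_I\mu|K|\,ds\le C\Big(\frac1{\mu r}+\frac1{\mu^2}\Big). \tag{15}
$$

There are three ranges to consider.

- For $\mu^{-3/4}\le r\le1$, the intervals grow geometrically, and Eq. (15) sums to $O(\mu^{-1/4})$.
- For $1\le r\le\mu$, the right-hand side is at most $C\mu^{-7/8}r^{-9/8}$.
- For $r\ge\mu$, it is at most $C\mu^{-2}$, while Eq. (14) gives $C\mu^{1/2}r^{-3/2}$. The geometric mean with weights $\frac14$ and $\frac34$ is $C\mu^{-1/8}r^{-9/8}$.

Summing over the intervals with Eq. (3) proves that, for all $t$ and $\boldsymbol x$,

$$
\int_{|t-s|>\mu^{-3/4}}\mu|K|\,a(s)\,ds\le C\mu^{-1/8}a(t). \tag{16}
$$

For the remaining foci, the trajectory may be replaced by its tangent. Let $\boldsymbol y=\mu[\boldsymbol x-\boldsymbol X(t)]$ and, with $\boldsymbol v=\boldsymbol v(t)$, define

$$
K^\infty(T,\boldsymbol y)=\int d^3q\,W^\infty(\boldsymbol q,\boldsymbol v)\,e^{-i\omega T+i\boldsymbol q\cdot\boldsymbol y}. \tag{17}
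$$

The phases of $K$ and $K^\infty$ differ by $O(\mu r^2+r/\mu)$, and their amplitudes differ by $O(r+1/\mu)$. Hence $K-K^\infty=O(\mu^{-1/2})$ for $r\le\mu^{-3/4}$. Together with Eq. (16), this yields

$$
S_\mu[W,f]=\int_{|T|\le\mu^{1/4}}K^\infty(T,\boldsymbol y)\,f(t-T/\mu)\,dT+O\big(\mu^{-1/8}a(t)\big). \tag{18}
$$

The argument leading to Eq. (15) also applies to $K^\infty$, for which $\varepsilon=k$ and $\dot{\boldsymbol v}=0$. In that case, the intervals may have length $c_0|T|$ at every distance, and each contributes $O(1/|T|)$. Therefore

$$
\sup_{\boldsymbol y}\int_{|T|>R}|K^\infty(T,\boldsymbol y)|\,dT\le C/R\qquad(R\ge1). \tag{19}
$$

In particular, $|S_\mu[W,f]|\le Ca(t)$ everywhere.

Two special cases of Eq. (18) will be needed. In both, $(\omega,\boldsymbol n)$ are regular coordinates on the support of $W^\infty$, so $K^\infty$ is the Fourier transform in $T$ of a smooth, compactly supported function of $\omega$.

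First, take $\mu=\lambda$ and $f=ae^{-i\lambda s}$. Replacing $a(s)$ by $a(t)$ in Eq. (18) and removing the cutoff with Eq. (19) gives

$$
S_\lambda[W,ae^{-i\lambda s}]=a(t)e^{-i\lambda t}\Big[2\pi\int d^3q\,W^\infty\delta(\omega-1)e^{i\boldsymbol q\cdot\boldsymbol y}+O(\eta)\Big]. \tag{20}
$$

Second, take $\boldsymbol x=\boldsymbol X(t)$. Since $K^\infty(T,0)$ decays faster than any power of $T$ and $a(s)/a(t)$ grows at most polynomially, the cutoff can be removed for any $|f|\le a$. With $\Omega=i\partial_t$, the result is a frequency filter:

$$
S_\mu[W,f](t,\boldsymbol X(t))=M(\Omega/\mu)f+O(\mu^{-1/8}a),\qquad M(\omega_0)=2\pi\int d^3q\,W^\infty\delta(\omega-\omega_0). \tag{21}
$$

Here $\boldsymbol v(t)$ enters $M$ as a parameter.

The superpositions are also normalizable. For compactly supported $f$, Plancherel's theorem gives

$$
\int|S_\mu[W,f]|^2d^3x=\frac{(2\pi)^3}{\mu^2}\int dt\,f^*(t)\,S_\mu[W_t^\dagger W,f](t,\boldsymbol X(t))\le\frac{C}{\mu^2}\int|f|^2dt, \tag{22}
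$$

where $W_t=W(\boldsymbol q,\boldsymbol v(t))$. To obtain the inequality, note that the preceding kernel estimates also hold with $a$ replaced by $1$, so $\int\mu|K|\,ds\le C$. The kernel in Eq. (22) has a modulus symmetric in $t$ and $s$, and $2|f(t)f(s)|\le|f(t)|^2+|f(s)|^2$ completes the bound. Truncations of a general $|f|\le a$ then converge both pointwise and in norm, which extends Eq. (22) to all such $f$.

With these estimates, the leading wavefunction can be written down. Choose a smooth real step $h$ with $h(\omega)=0$ for $\omega\le\frac12$ and $h(1+\nu)+h(1-\nu)=1$. Set $b(\omega)=2h(\omega)-2h(\omega/2)$. This function is supported in $[\frac12,3]$, with $b(1)=1$ and $\sum_{j\ge0}b(2^{-j}\omega)=2h(\omega)$. For a smooth spinor $\zeta(\boldsymbol n,\boldsymbol v)$, define the amplitude

$$
W_\zeta=\frac{b(\omega)(1-\boldsymbol v\cdot\boldsymbol n)\,w}{2\pi k^2}\begin{pmatrix}\zeta\\ \dfrac{\boldsymbol\sigma\cdot\boldsymbol q}{\varepsilon+\mu^{-1}}\,\zeta\end{pmatrix}. \tag{23}
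$$

By Eq. (2), it generates exact positive-energy solutions. Since $\boldsymbol q=\omega\boldsymbol Q$ and $d^3q=k^2\,d\omega\,d\boldsymbol n/(1-\boldsymbol v\cdot\boldsymbol n)$, any smooth function $\Phi$ satisfies

$$
2\pi\int d^3q\,W_\zeta^\infty\,\delta(\omega-\omega_0)\,\Phi(\boldsymbol q)=b(\omega_0)\int d\boldsymbol n\,w\begin{pmatrix}\zeta\\ \boldsymbol\sigma\cdot\boldsymbol n\,\zeta\end{pmatrix}\Phi(\omega_0\boldsymbol Q). \tag{24}
$$

Let $\psi_0=S_\lambda[W_\chi,ae^{-i\lambda s}]$ and $\boldsymbol D=\lambda^{-1}\nabla$. Equations (20) and (24) give, uniformly in space and time,

$$
\boldsymbol D^d\psi_0=a(t)e^{-i\lambda t}\big[\nabla_{\boldsymbol y}^d\Psi_{\boldsymbol v(t)}(\boldsymbol y)+O(\eta)\big],\qquad d=0,1,2. \tag{25}
$$

This wavefunction has the required profile, but its density gradient need not vanish exactly at $\boldsymbol X(t)$.

Removing that gradient requires a norm for functions along the trajectory. Let $\theta=\lambda t$, and let $\|f\|$ be the $C^{3/2}$ norm of $f/a$ as a function of $\theta$. This is the sum of the suprema of $f/a$ and its first derivative, plus the Hölder-$\frac12$ seminorm of that derivative. The norm is complete, satisfies $\|f_1f_2/a\|\le C\|f_1\|\|f_2\|$, and changes by a bounded factor under multiplication by $e^{\pm i\lambda t}$.

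Put $\mu_j=2^j\lambda$, and fix a smooth function $\tilde b$ with compact support in $(0,\infty)$ that equals $1$ on $[\frac12,3]$. Two standard Littlewood–Paley estimates [16] take the form

$$
|\tilde b(\Omega/\mu_j)f|\le C\,2^{-3j/2}a\,\|f\|, \tag{26}
$$

$$
|\partial_\theta^df_j|\le A\,2^{j(d-3/2)}a\quad(d=0,1,2)\qquad\Longrightarrow\qquad\Big\|\sum_{j\ge0}f_j\Big\|\le CA. \tag{27}
$$

For Eq. (26), the filter has a rapidly decaying kernel of width $2^{-j}$ in $\theta$ with vanishing moments. One may therefore subtract the linear Taylor polynomial of $f$, leaving a remainder bounded by $Ca\|f\||\Delta\theta|^{3/2}$. Equation (27) follows from $\sum_j\min(2^{-j/2},2^{j/2}|\Delta\theta|)\le C|\Delta\theta|^{1/2}$.

Time derivatives along the trajectory are controlled by the estimates already proved. Applying $\partial_\theta$ to $S_{\mu_j}[W,f](t,\boldsymbol X(t))$ multiplies $W$ by $-i2^j[\varepsilon-\boldsymbol v(t)\cdot\boldsymbol q]$. In Eqs. (20) and (21), this factor becomes $-i2^j\omega$. A second derivative gives the square of the factor, plus the term $i2^j\lambda^{-1}\dot{\boldsymbol v}\cdot\boldsymbol q$, which is smaller by $O(1/\mu_j)$.

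For $\psi_0$, these rules show that Eq. (25) with $\boldsymbol y=0$ may be differentiated twice in $\theta$ with the same $O(\eta a)$ error. Derivatives of $a$ and $\boldsymbol v$ contribute only $O(a/\lambda)$. Thus, on the trajectory,

$$
\|\psi_0-ae^{-i\lambda t}e\|+\|\boldsymbol D\psi_0-ae^{-i\lambda t}\nabla\Psi_{\boldsymbol v}(0)\|\le C\eta. \tag{28}
$$

The correction is controlled by a real vector function $\boldsymbol g(t)$ with finite norm. Set $\boldsymbol G=e^{-i\lambda t}\boldsymbol g$ and define

$$
\varphi[\boldsymbol g]=\sum_{j\ge0}\varphi_j,\qquad \varphi_j=2^{-j}\sum_{l=1}^3S_{\mu_j}\Big[\frac{W_{\zeta_l}}{i\omega},\ \tilde b(\Omega/\mu_j)G_l\Big]. \tag{29}
$$

By Eq. (26) and the uniform bound on $S_\mu$, one has $|\boldsymbol D^d\varphi_j|\le C2^{j(d-5/2)}a\|\boldsymbol g\|$. The series therefore converges with two spatial derivatives, and

$$
|\boldsymbol D^d\varphi(t,\boldsymbol x)|\le Ca(t)\|\boldsymbol g\|,\qquad d=0,1,2. \tag{30}
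$$

Equation (22) bounds the $L^2$ norm of $\varphi_j$ by $C\lambda^{-1}2^{-7j/2}\|\boldsymbol g\|(\int a^2dt)^{1/2}$. The energies in $\varphi_j$ are at most $7\mu_j$. Hence $\varphi$ is a normalizable, positive-energy solution, and $H^3\varphi$ is square integrable.

On the trajectory, the correction changes the gradient of the wavefunction while leaving its value almost unchanged. To see this, evaluate the filters in Eq. (21) with Eq. (24). The filter for $\varphi_j$ vanishes by the first identity in Eq. (10). The derivative $D_i$ supplies a factor $i2^j\omega Q_i$, so the filter for $e^\dagger D_i\varphi_j$ is $b(\omega)\delta_{il}$ by the second identity. Neither filter depends on $\boldsymbol v$. Using $b\tilde b=b$ and the rules for time derivatives, one finds, for $d=0,1,2$,

$$
|\partial_\theta^d\varphi_j|+\big|\partial_\theta^d\big[e^\dagger\boldsymbol D\varphi_j-b(\Omega/\mu_j)\boldsymbol G\big]\big|\le C\eta\,2^{j(d-3/2)}a\|\boldsymbol g\|. \tag{31}
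$$

The full gradient $\boldsymbol D\varphi_j$ obeys the same bound without the factor $\eta$.

The filters contain only positive frequencies, but their real part recovers all of $\boldsymbol g$. Because $\boldsymbol g$ is real,

$$
\operatorname{Re}\Big[e^{i\lambda t}\sum_{j\ge0}b(\Omega/\mu_j)\boldsymbol G\Big]=\big[h(1+\Omega/\lambda)+h(1-\Omega/\lambda)\big]\boldsymbol g=\boldsymbol g. \tag{32}
$$

The partial sums on the left are convolutions of $\boldsymbol g$ with an approximate identity, which justifies the limit. Equations (27), (31), and (32) now give, on the trajectory,

$$
\|\varphi\|\le C\eta\|\boldsymbol g\|,\qquad\|\boldsymbol D\varphi\|\le C\|\boldsymbol g\|,\qquad\big\|\operatorname{Re}(e^{i\lambda t}e^\dagger\boldsymbol D\varphi)-\boldsymbol g\big\|\le C\eta\|\boldsymbol g\|. \tag{33}
$$

It remains to choose $\boldsymbol g$. For $\psi=\psi_0+\varphi[\boldsymbol g]$, the scaled density gradient on the trajectory is

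$$
\boldsymbol{\mathcal R}[\boldsymbol g]=\frac{\operatorname{Re}(\psi^\dagger\boldsymbol D\psi)}{a}=\frac{\nabla(\psi^\dagger\psi)}{2\lambda a}. \tag{34}
$$

Equations (28) and (33) bound each of its four terms.

- The term $\operatorname{Re}(\psi_0^\dagger\boldsymbol D\psi_0)/a$ has norm $O(\eta)$, because $e^\dagger\nabla\Psi_{\boldsymbol v}(0)=i\int w\boldsymbol Q\,d\boldsymbol n$ is purely imaginary.
- The term $\operatorname{Re}(\psi_0^\dagger\boldsymbol D\varphi)/a$ equals $\boldsymbol g$ plus a linear map of norm $O(\eta)$ applied to $\boldsymbol g$.
- The term $\operatorname{Re}(\varphi^\dagger\boldsymbol D\psi_0)/a$ is a linear map of norm $O(\eta)$.
- The term $\operatorname{Re}(\varphi^\dagger\boldsymbol D\varphi)/a$ comes from a bilinear map of norm $O(\eta)$.

Consequently, $\boldsymbol g\mapsto\boldsymbol g-\boldsymbol{\mathcal R}[\boldsymbol g]$ sends the unit ball into a ball of radius $C\eta$, with Lipschitz constant $C\eta$. For large $\lambda$, it is a contraction. Its fixed point has $\|\boldsymbol g\|\le C\eta$ and $\boldsymbol{\mathcal R}=0$. The density gradient then vanishes at $\boldsymbol X(t)$ for every $t$.

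This critical point is the unique global maximum. By Eqs. (25) and (30), $\psi^\dagger\psi/a^2$ and its first two $\boldsymbol y$ derivatives differ from those of $|\Psi_{\boldsymbol v}|^2$ by $O(\eta)$ everywhere. By Eq. (9) and compactness of $|\boldsymbol v|\le V$, there are constants $y_0,c_1>0$ such that the Hessian of $|\Psi_{\boldsymbol v}|^2$ is at most $-c_1$ for $|\boldsymbol y|\le y_0$. For large $\lambda$, the exact density is therefore strictly concave in this ball, with its maximum at the center.

Outside the ball, $|\Psi_{\boldsymbol v}|^2\le1-c_2$ for a constant $c_2>0$. This follows from the strict inequality after Eq. (8), compactness, and the uniform decay of $\Psi_{\boldsymbol v}$ as $|\boldsymbol y|\to\infty$. To verify the decay, write $\Psi_{\boldsymbol v}=\int K^\infty e^{iT}dT$ for $W=W_\chi$. Equation (19) controls large $|T|$, while integration by parts in $\boldsymbol q$ gives $K^\infty=O(1/|\boldsymbol y|)$ for bounded $T$. Once $\eta$ is small compared with $c_2$, no point outside the ball can compete with the center.

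Finally, inserting Eq. (20) into Eq. (22) and using Eq. (23) gives $\int|\psi_0|^2d^3x=\mathcal N^{-1}[1+O(\eta)]$, with $\mathcal N$ as in Eq. (7). The correction changes this norm by a relative amount $O(\eta)$. Normalizing $\psi$ yields Eq. (6) and completes the proof.

The requirement that $a$ be square integrable reflects a restriction on all states with sufficiently many energy moments. *Given any trajectory as above and numbers $\rho_n\ge0$, $n\in\mathbb Z$, there is a normalized, positive-energy solution with $\langle H^6\rangle<\infty$ whose global maximum follows $\boldsymbol X(t)$ and has height at least $\rho_n$ throughout each interval $[n,n+1)$ if and only if*

$$
\sum_n\rho_n<\infty. \tag{35}
$$

For sufficiency, choose

$$
a(t)=\sum_n\big(\rho_n^{1/2}+2^{-|n|}\big)\big[1+(t-n)^2\big]^{-9/16}. \tag{36}
$$

Every term satisfies Eq. (3) with the same constant, and the sum is square integrable by Young's inequality. Moreover, $a^2\ge2^{-9/8}\rho_n$ on $[n,n+1)$. Since $\mathcal N\propto\lambda^2$, Eq. (6) gives the required heights for large $\lambda$.

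Necessity follows from a known Strichartz estimate [17,18], whose proof is short. Decompose the state into dyadic momentum shells $\psi_\mu$. At large $\mu$, the propagator kernel of a shell is bounded by $\mu^3$ times the right-hand side of Eq. (14), and this bound has time integral $O(\mu^2\ln\mu)$. Duality and Young's inequality then give

$$
\int\sup_{\boldsymbol x}|\psi_\mu|^2dt\le C\mu^2\ln\mu\int|\psi_\mu|^2d^3x. \tag{37}
$$

For the remaining bounded momenta, the Hessian of $E$ is nondegenerate, so stationary phase gives the integrable bound $C(1+|t|)^{-3/2}$. Summing the square roots of these estimates with the Cauchy–Schwarz inequality shows that $\int\sup_{\boldsymbol x}\rho\,dt$ is finite whenever an energy moment above the second is finite. This implies Eq. (35). In particular, the peak density of these states cannot stay above a multiple of $1/|t|$, whereas decay as $|t|^{-\nu}$ is attained on every allowed trajectory for each $1<\nu\le9/4$.

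Exact tracking and bounded momenta are generally incompatible. The uncorrected wavefunction $\psi_0$ has momenta between $\lambda/3$ and $6\lambda$. By Eq. (25) and the concavity argument, its global maximum stays within $O(\lambda^{-9/8})$ of $\boldsymbol X(t)$ for all time. However, bounded momenta make the density real analytic, and a nondegenerate maximum then moves analytically by the implicit function theorem. A high-momentum tail such as that in Eq. (29) is thus unavoidable whenever the trajectory is not analytic.

None of this conflicts with causality. The entire trajectory is encoded in the initial wavefunction, and the velocity expectation value remains the constant $\langle\boldsymbol p/E\rangle$. By Eq. (6), the probability within a distance $1/\lambda$ of the peak is $O(1/\lambda)$. The peak is continually rebuilt from different parts of the wavefunction, which converge on it and then disperse.

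The most probable position of a free Dirac particle can follow any trajectory with bounded velocity, acceleration, and jerk, exactly and for all time. For a straight trajectory, this gives a normalized wavefunction whose global maximum remains superluminal forever with a nearly fixed profile. For every such trajectory, summability decides which peak heights can be sustained. The construction uses ultrarelativistic momenta spread over wide angles, and the threshold for $\lambda$ has not been evaluated, so the paraxial solutions of Refs. [12,13] remain closer to experiment. Open questions include the lowest energy needed to track a given curve, the preparation of approximations to these states, and the radiation produced when an accelerating peak passes a grating or a dielectric.

---

[1] P. A. M. Dirac, Proc. R. Soc. London A **117**, 610 (1928).

[2] L. Gavassino and M. M. Disconzi, "Subluminality of relativistic quantum tunneling," arXiv:2208.09742.

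[3] M. Yessenov, L. A. Hall, K. L. Schepler, and A. F. Abouraddy, "Space-time wave packets," arXiv:2201.08297.

[4] D. H. Froula *et al.*, Nat. Photonics **12**, 262 (2018).

[5] L. A. Hall, M. Yessenov, and A. F. Abouraddy, "Arbitrarily accelerating space-time wave packets," arXiv:2109.04009.

[6] M. V. Ambat *et al.*, Opt. Express **31**, 31354 (2023).

[7] I. D. Chremmos, Z. Chen, D. N. Christodoulides, and N. K. Efremidis, Opt. Lett. **37**, 5003 (2012).

[8] J. R. Pierce *et al.*, Phys. Rev. Research **5**, 013085 (2023).

[9] A. Enciso, M. Á. García-Ferrero, and D. Peralta-Salas, "Approximation theorems for parabolic equations and movement of local hot spots," arXiv:1710.03782.

[10] I. Kaminer, J. Nemirovsky, M. Rechtsman, R. Bekenstein, and M. Segev, Nat. Phys. **11**, 261 (2015).

[11] A. G. Campos and R. Cabrera, "Non-dispersive analytical solutions to the Dirac equation," arXiv:1911.00333.

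[12] J. P. Palastro, D. Ramsey, M. Formanek, J. Vieira, and A. Di Piazza, "Superluminal matter waves," arXiv:2405.00209.

[13] D. Ramsey, J. McKeown, and J. P. Palastro, "Arbitrary-velocity Volkov wavepackets," arXiv:2604.11503.

[14] S. Schezwen and Y. Shen, "Space-time electron wave packets with tunable skyrmion textures," arXiv:2610.08391.

[15] S. J. Montgomery-Smith, Duke Math. J. **91**, 393 (1998); T. Tao, "A counterexample to an endpoint bilinear Strichartz inequality," arXiv:math/0609849.

[16] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chaps. VI and VIII.

[17] I. Bejenaru and S. Herr, "The cubic Dirac equation: Small initial data in $H^1(\mathbb R^3)$," arXiv:1310.5280.

[18] S. Machihara, K. Nakanishi, and T. Ozawa, Rev. Mat. Iberoam. **19**, 179 (2003).
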